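\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bA{\mathbb A}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Weight spectrum of the Grassmann code $C(3,8)$, and the number of weights beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weight spectrum of the $q$-ary Grassmann code $C(3,8)$ for every prime power $q$. There are $21$ nonzero weights if $q\ge4$, and $20$ or $16$ if $q=3$ or $2$. We also prove that, up to the equivalence of $C(\ell,m)$ with $C(m-\ell,m)$, this was the last Grassmann code of unknown spectrum whose number of weights stays bounded as $q$ grows. For $m\ge9$ the code $C(3,m)$ has at least of the order of $q^{\lfloor m/9\rfloor/2}$ weights, and for $m=9$ the order $\sqrt q$ is exact.
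\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\bF$ be the field with $q$ elements, let $V=\bF^m$, and let $G(\ell,m)$ be the Grassmannian of $\ell$-dimensional subspaces of $V$. Evaluating the alternating forms $\omega\in\wedge^\ell V^*$ at Pl\"ucker representatives of the points of $G(\ell,m)$ gives the Grassmann code $C(\ell,m)$, of length $|G(\ell,m)|$ and dimension $\binom m\ell$. The weight $\wt(\omega)$ counts the subspaces on which $\omega$ does not vanish, that is, the rational points outside the hyperplane section $H_\omega\subset G(\ell,m)$. The spectrum records which weights occur and how often. We write $\nu_q(\ell,m)$ for the number of distinct nonzero weights. The codes $C(\ell,m)$ and $C(m-\ell,m)$ are equivalent.

Nogin found the spectra of $C(2,m)$ and $C(3,6)$ \cite{Nogin,Nogin2}, and Kaipa and Pillai found that of $C(3,7)$ \cite{KP}. The latter paper proposes $C(3,8)$ as the next problem. It also expresses the expectation that $\nu_q(3,m)$ is bounded below by a polynomial function of $q$ for each $m>8$. Since then, Rakdi and Midoune \cite{RM} have computed the weights of the ``2-step splitting'' forms on $\bF^8$. For general $\ell$ and $m$, the second smallest weight was found by Datta and Dutta \cite{DD}, and its codewords were counted by Khaneja and Singh \cite{KS}.

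The classification of $3$-forms in eight variables has its own literature. It is due to Gurevich \cite{Gur} over $\mathbb C$, and was studied in positive characteristic by Noui \cite{Noui} and by Midoune and Noui \cite{MN}. Hora and Pudl\'ak \cite{HP} treated $q=2$, and the binary weights can also be extracted from their classification. Tajima and Yukie \cite{TY} classified the forms over perfect fields of characteristic other than $2$, using the instability stratification of Kempf and Hesselink \cite{Kempf,Hess}. We use the same stratification. We derive it afresh because we need the sizes of the strata, and because characteristic $2$ behaves differently.

Our first result is the full spectrum of $C(3,8)$ for all $q$ (Theorem~\ref{thm:main}). Our second is that $\nu_q(\ell,m)$ is unbounded in $q$ for every code not covered by \cite{Nogin,Nogin2,KP} and this theorem (Corollary~\ref{cor:bounded}). The same list of Grassmannians appears in the classification of smooth complex hyperplane sections of Hodge--Tate type \cite{BGLLRX}. Our third result is that $\nu_q(3,9)$ has exact order $\sqrt q$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). So the expectation of \cite{KP} is true for all $m>8$ if it is read as growth like a positive power of $q$. If it is read as a bound by a nonconstant polynomial, it is false for $m=9$ and true for $m\ge18$.

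Section~\ref{sec:formula} gives a formula for the weight of a $3$-form. Section~\ref{sec:strata} stratifies the $3$-forms on $\bF^8$, and Section~\ref{sec:weights} computes their weights and the spectrum. Section~\ref{sec:growth} treats the larger codes.

\section{A formula for the weight of a $3$-form}\label{sec:formula}

We write $e_i$ and $e^i$ for dual bases of $V$ and $V^*$, and $\iota_v$ for interior multiplication. The \emph{rank of a vector} $v$ is the rank of the $2$-form $\iota_v\omega$. The form $\omega$ is \emph{degenerate} if some nonzero vector has rank $0$. We put $g_n=|GL_n(\bF)|$, and classical groups are taken over $\bF$ unless another ring is indicated.

Two known facts will be used. First, a $2$-form of rank $2r$ on $\bF^n$ has weight
\begin{equation}\label{eq:nogin}
q^{2n-4}+q^{2n-6}+\dots+q^{2n-2r-2}
\end{equation}
by \cite{Nogin}. Second, pulling an $\ell$-form back along a surjection $\bF^{m+1}\to\bF^m$ multiplies its weight by $q^\ell$.

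Call a subspace $U\subset V$ \emph{singular} if $\omega(U,U,V)=0$. The singular subspaces of dimension $3$ are exactly the singular points of $H_\omega$. The case $k=1$ of the next formula is the projection relation of \cite{BFM}.

\begin{proposition}\label{prop:formula}
Let $V=U\oplus W$ with $U$ singular, $\dim U=k$ and $\dim W=n$. Put $\alpha=\omega|_W$, and $\beta_u=\iota_u\omega|_W$ for $u\in U$. Let $I$ be the set of $3$-dimensional subspaces of $W$ on which all the $\beta_u$ vanish. Let $y=|I|$, and let $z$ be the number of members of $I$ on which $\alpha$ vanishes too. Then
\[
\wt(\omega)=q^{2k-2}\sum_{[u]\in\bP U}\wt(\beta_u)+q^{3k-1}(q-1)|G(3,n)|+q^{3k-1}y-q^{3k}z .
\]
\end{proposition}

\begin{proof}
Let $\Lambda\subset V$ have dimension $3$, and let $\Lambda'$ be its projection to $W$. If $\dim\Lambda\cap U\ge2$, then $\omega$ vanishes on $\Lambda$. If $\Lambda\cap U=\langle u\rangle$, then $\omega(\Lambda)\ne0$ exactly when $\beta_u(\Lambda')\neq0$, and each pair $([u],\Lambda')$ comes from $q^{2k-2}$ subspaces.

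Otherwise $\Lambda$ is the graph of a map $\Lambda'\to U$, and $\omega(\Lambda)$ is an affine function of this map with constant term $\alpha(\Lambda')$. The function is constant exactly when $\Lambda'\in I$. These subspaces therefore contribute $q^{3k-1}(q-1)(|G(3,n)|-y)+q^{3k}(y-z)$.
\end{proof}

Throughout the paper we put
\[
w_0=q^{15}+q^{13}+q^{12}+q^{11}+q^{10}+q^9 .
\]

\begin{corollary}\label{cor:formula}
Let $\omega$ be a nondegenerate form on $\bF^8$ with a singular subspace $U$ of dimension $3$. Let $t$ be the number of points of rank $2$ in $\bP U$. Then
\[
\wt(\omega)=w_0+q^8(y-t)-q^9z .
\]
\end{corollary}

\begin{proof}
Use \eqref{eq:nogin} and the identity $w_0=q^4(q^2+q+1)(q^6+q^4)+q^8(q-1)|G(3,5)|$.
\end{proof}

In this situation we represent a $3$-dimensional subspace of $W$ by the decomposable $\sigma\in\wedge^2W^*$ that cuts it out. Then $I$ is defined by $\sigma\wedge\beta_u=0$ for all $u$, and $z$ counts the members with $\sigma\wedge\alpha=0$.

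\section{Stratification of $3$-forms on $\bF^8$}\label{sec:strata}

In this section $m=8$ and $G=GL(V)$. We work over an algebraically closed field, except when counting points.

\subsection{The twelve strata}
Each row of Table~\ref{tab:strata} gives a vector $\lambda=(\lambda_1\ge\dots\ge\lambda_8)$, with exponents indicating repetition. Give $e^i$ the degree $\lambda_i$. Let $A,B,C,D$ be the spans of the $e^i$ of equal degree, in decreasing order of degree. Let $P$ be the stabilizer of the flag $A\subset A+B\subset\cdots$, and let $L=GL(A)\times GL(B)\times\cdots$.

The table also gives the space $M$ of all $3$-forms of a certain degree $d$. Here $AC^2$ means $A\otimes\wedge^2C$, and so on. Let $N$ be the span of the monomials of degree greater than $d$, and put $u=\dim G/P-\dim N$.

\begin{table}[!ht]
\caption{The strata $\Sigma_1,\dots,\Sigma_{12}$}\label{tab:strata}
\centering\small
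$\begin{array}{r|l|l|l|r|l}
i&\lambda&M&\text{factors of }f&u&|M^\circ(\bF)|\\\hline
1&4,3^2,2^3,1^2&ABD+AC^2+B^2C&(2,2,0,2)+2(1,2,3,0)&16&(q-1)g_3\\
2&6,4^3,3^4&AC^2+B^3&3(2,0,4)+4(0,3,0)&4&(q-1)g_4/|Sp_4|\\
3&4^2,3^2,2^3,1&A^2D+ABC&(2,0,0,1)+(6,6,6,0)&16&g_2g_3\\
4&2^4,1^4&A^2B&(16,8)&12&\text{two classes}\\
5&5,4^3,3^2,2^2&AC^2+ABD+B^2C&(1,0,2,0)+2(2,6,2,2)&13&g_2g_3\\
6&6,5,4^4,3^2&BC^2+ACD&(0,2,4,0)+3(2,1,4,2)&9&(q-1)^2g_4/g_2\\
7&5^2,4^3,3^2,2&A^2D+B^3+ABC&2(2,0,0,1)+2(0,3,0,0)&12&(q-1)g_2g_3\\
 &&&\quad+(6,6,6,0)&&\\
8&3^2,2^6&AB^2&(12,24)&6&\text{three classes}\\
9&6,5^3,4^3,3&B^2C+ABD+AC^2&(0,6,3,0)+3(2,3,3,1)&9&(q-1)g_3^2/g_2\\
10&6^2,5^3,4^3&ABC+B^3&(12,12,12)+(0,3,0)&9&\text{three classes}\\
11&6^3,5^4,4&AB^2+A^2C&(6,12,0)+2(6,4,2)&6&q^2(q-1)^2g_3g_4/g_2^2\\
12&6^5,5^3&A^2B&(30,15)&5&
\end{array}$
\end{table}

We define an open set $M^\circ\subset M$ by the following conditions.
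\begin{itemize}
\item Row 1: the $2\times2$ matrix in $ABD$ is invertible, and the other two components, a covector and a vector of $C$, pair nontrivially.
\item Row 2: the $2$-form in $AC^2$ is symplectic, and the scalar in $B^3$ is nonzero.
\item Rows 3 and 7: the scalar components are nonzero, and the tensor in $ABC$ has nonzero hyperdeterminant. That is, its three $2\times2$ slices form a basis of the annihilator of an invertible matrix.
\item Row 4: the component $b\mapsto\gamma_b\in\wedge^2A$ gives a smooth quadric $\Pf(\gamma_b)=0$ in $\bP B^*$.
\item Row 5: the scalar in $AC^2$ is nonzero, and the two vectors and two covectors of $B$ given by the other components have an invertible pairing matrix.
\item Row 6: the $2$-form $\theta$ in $BC^2$ is symplectic, and $\theta\wedge c\wedge c'\ne0$ for the pair $c,c'\in C$ given by $ACD$.
\item Row 8: the binary cubic given by the Pfaffian of the pencil of $2$-forms is separable.
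\item Row 9: the component in $B^2C$ is an isomorphism $B\to C$, and under it the vector in $ABD$ pairs nontrivially with the covector in $AC^2$.
\item Row 10: the binary cubic given by the determinant of the pencil of $3\times3$ matrices is separable, and the scalar in $B^3$ is nonzero.
\item Row 11: the component $a\mapsto\gamma_a\in\wedge^2B$ gives a smooth conic $\Pf(\gamma_a)=0$ in $\bP A^*$, and the component in $A^2C$ is a nonzero $2$-form whose kernel is off this conic.
\item Row 12: no nontrivial member of the net of $2$-forms has rank $\le2$.
\end{itemize}
In every characteristic, each condition is the nonvanishing of a primitive integer polynomial that is semi-invariant under $L$. In row 11 the first polynomial is the half-discriminant, and in row 12 it is the Chow form of $G(2,5)$.

Let $f$ be the product of these polynomials, with the exponents shown as coefficients in Table~\ref{tab:strata}. The tuple attached to a factor says how many indices from $A,B,\dots$ occur in each of its terms. In every row the total is proportional to $(\deg A\cdot\dim A,\ \deg B\cdot\dim B,\dots)$. Since $f$ is semi-invariant, this gives:
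\begin{itemize}
\item[$(*)$] There is $c>0$ such that, if a term of $f$ is the product of the coefficients of $e^{J_1},\dots,e^{J_n}$, then each index $j$ occurs $c\lambda_j$ times in the triples $J_1,\dots,J_n$.
\end{itemize}
For row $i$ put $S_i=M^\circ+N$, which is stable under $P$, and $\Sigma_i=G\cdot S_i$. The next lemma is Kempf's uniqueness theorem \cite{Kempf} in our setting.

\begin{lemma}\label{lem:unique}
The sets $\Sigma_i$ are disjoint and consist of nondegenerate forms. If $gS_i$ meets $S_i$, then $g\in P$. In particular $\dim\Sigma_i=\dim G/P+\dim(M+N)<56$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ lies in translates of $S_i$ and $S_{i'}$. Choose a basis adapted to both flags, with degree vectors $\lambda,\lambda'$ and leading degrees $d,d'$. Some term of $f$ is nonzero at $\omega$. Its triples $J_1,\dots,J_n$ have $\lambda$-degree $d$ and $\lambda'$-degree at least $d'$. By $(*)$ we get $nd=c|\lambda|^2$ and $nd'\le c\langle\lambda,\lambda'\rangle$. Hence
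\[
d'/|\lambda'|\le(d/|\lambda|)\cos\vartheta,
\]
where $\vartheta$ is the angle between $\lambda$ and $\lambda'$. The symmetric inequality forces $\vartheta=0$, so $i=i'$ and the flags agree.

Property $(*)$ also shows that every index occurs in $\omega$, in any basis adapted to the flag. A degenerate form lies in $\wedge^3$ of a hyperplane of $V^*$, and a basis can be adapted to that hyperplane as well. So $\omega$ is nondegenerate.
\end{proof}

\begin{proposition}\label{prop:complete}
In every characteristic, a nondegenerate form for which $H_\omega$ is singular lies in some $\Sigma_i$.
\end{proposition}

\begin{proof}
In characteristic $0$ there are exactly $13$ orbits of nondegenerate forms \cite[\S35]{Gur}, one of them open. By Lemma~\ref{lem:unique}, the other twelve are the $\Sigma_i$.

Let $Z_i=G\cdot(M+N)$ for row $i$. The forms with singular $H_\omega$ lie in $Z_{12}$. We show by induction on $\dim\Sigma_i$ that a nondegenerate $\omega\in Z_i$ lies in some $\Sigma_j$. We may assume that $\omega\in M+N$ and $f(\omega)=0$.

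As $f$ is primitive, $\omega$ lifts to a form $\tilde\omega\in M+N$ with $f(\tilde\omega)=0$ over a valuation ring of characteristic $0$. The set $G\cdot(\{f=0\}+N)$ has dimension less than $\dim\Sigma_i$. So over the algebraic closure of the fraction field, $\tilde\omega$ is degenerate or lies in some $\Sigma_j$ of smaller dimension. Flag varieties are proper, so the vector or flag witnessing this specializes. Thus $\omega$ is degenerate or lies in $Z_j$, and induction applies.
\end{proof}

In characteristic $2$ the stratum $\Sigma_{11}$ is not a single orbit, because the kernel in row 11 may or may not be the nucleus of the conic. This is why we use the list of thirteen orbits only in characteristic $0$.

\subsection{Counting rational points}
Let $E$ be one of the cubic algebras $\bF^3$, $\bF\times\bF_{q^2}$, $\bF_{q^3}$. Let $s=3,1,0$ be the number of its factors equal to $\bF$; then $|\Aut E|=6,2,3$ respectively. Let $E_0\subset E$ be the plane of trace zero. On $V=E_0\oplus E\oplus E$, with projections $a,b,c$, put
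\[
\omega_E=\Tr(a\wedge b\wedge c).
\]
Over $\bar\bF$ this is $\sum_{j=1}^3a_j\wedge b_j\wedge c_j$, where the $a_j$ are pairwise independent and have sum zero.

\begin{proposition}\label{prop:count}
Consider the classes of $M^\circ(\bF)$ under $L(\bF)$ and scalar multiplication.
\begin{enumerate}
\item Rows $1,2,3,5,6,7,9$ have one class each. For these rows and for row $11$, $|M^\circ(\bF)|$ is as in Table~\ref{tab:strata}.
\item Row $4$ has two classes, $4_+$ and $4_-$, according as the quadric is hyperbolic or elliptic. Their sizes are $g_4^2/(2g_2^2)$ and $g_4^2/(2|GL_2(\bF_{q^2})|)$.
\item Row $8$ has three classes $8_s$, represented by $\omega_E$, of sizes $|PGL_2|\,g_6/(|\Aut E|\,|SL_2(E)|)$.
\item Row $10$ has three classes $10_s$, represented by $\omega_E$ plus a volume form on the second summand, of sizes $g_2g_3^2/(|\Aut E|\,|E^\times|)$.
\end{enumerate}
For any $L(\bF)$-stable subset $X\subset M^\circ(\bF)$, the set $G(\bF)\cdot(X+N(\bF))$ has $g_8/a$ elements, where $a=q^u|L(\bF)|/|X|$. These sets exhaust $\Sigma_i(\bF)$.
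\end{proposition}

\begin{proof}
The rows with one class are products of the following data, each of which is normalized by a choice of bases:
\begin{itemize}
\item nonzero scalars, and invertible $n\times n$ matrices ($g_n$ choices);
\item a vector and a covector in dimension $3$ with nonzero pairing ($(q-1)g_3/g_2$ choices);
\item a symplectic form in dimension $4$ ($g_4/|Sp_4|$ choices), and in row 6 a non-orthogonal pair for it ($(q^4-1)(q^4-q^3)$ choices);
\item a basis of the annihilator of an invertible $2\times2$ matrix ($g_3|PGL_2|$ choices);
\item two vectors and two covectors in dimension $3$ with invertible pairing ($g_2g_3/(q-1)$ choices).
\end{itemize}
In row 7, the scalar in $B^3$ is normalized up to a cube by $L(\bF)$, and the remaining ambiguity is removed by scaling $\omega$.

In row 4 we choose a basis of a $4$-dimensional subspace of $\wedge^2A$. Its polar line meets the Klein quadric in a pair of skew lines of $\bP^3$, either rational or conjugate. There are $g_4/(2g_2^2)$ pairs of the first kind and $g_4/(2|GL_2(\bF_{q^2})|)$ of the second.

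In rows 8 and 10 there are $|PGL_2|/|\Aut E|$ binary cubics of type $E$ up to scalars. Fix one. Decomposing a pencil into eigenspaces makes the underlying spaces into free $E$-modules. So the pencils with this cubic form one orbit under $GL_6$ with stabilizer $SL_2(E)$, or under $GL_3\times GL_3$ with stabilizer $E^\times$. In row 10 this stabilizer acts on the volume form through the norm, which is surjective.

In row 11 we choose a regulus in $\bP^3$ ($|PGL_4|/|PGL_2|^2$ choices), a basis of the corresponding $3$-dimensional subspace of $\wedge^2B$, and a nonzero vector over one of the $q^2$ points off the conic.

Finally, the flag of a rational form in $\Sigma_i$ is unique by Lemma~\ref{lem:unique}, hence rational. There are $g_8/(|L(\bF)|q^{\dim G/P})$ rational flags, and the last assertions follow.
\end{proof}

\section{Weight classification of $3$-forms on $\bF^8$}\label{sec:weights}

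Table~\ref{tab:reps} lists representatives $\bar\omega\in M^\circ(\bF)$ for the rows with one class. A string of digits $ijk$ stands for $e^i\wedge e^j\wedge e^k$, and similarly for shorter strings.

\begin{table}[!ht]
\caption{Representatives, and the data of Corollary~\ref{cor:formula}}\label{tab:reps}
\centering\small
$\begin{array}{r|l|l|l|l|l|l}
i&\bar\omega&U&\sigma\in I&t&y&z\\\hline
1&127+138+145+236&e_6,e_7,e_8&\langle12,13,23\rangle&q^2+q+1&q^2+q+1&q+1\\
2&156+178+234&e_4,e_6,e_8&\langle12,13\rangle&q+2&q+1&q+1\\
3&128+135+147+237+246&e_5,e_6,e_8&\langle12,14\rangle\cup\langle12,23\rangle&2q+1&2q+1&1\\
5&127+138+156+246+345&e_6,e_7,e_8&\langle12,14\rangle&q+1&q+1&1\\
6&137+148+234+256&e_6,e_7,e_8&\langle12,15\rangle&q+2&q+1&1\\
7&128+136+157+247+256+345&e_6,e_7,e_8&\langle12\rangle&1&1&0\\
9&128+167+237+246+345&e_5,e_6,e_8&\langle14\rangle&2&1&0
\end{array}$
\end{table}

\begin{lemma}\label{lem:higher}
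In rows $1$ to $10$, if $\bar\omega\in M^\circ(\bF)$, then every form in $\bar\omega+N(\bF)$ is $G(\bF)$-equivalent to $\bar\omega$.
\end{lemma}

\begin{proof}
Let $\lambda_j>\lambda_k$. The substitution $e^k\mapsto e^k+ce^j$ changes a form in $\bar\omega+N$ by $c\,e^j\wedge\iota_{e_k}\bar\omega$ plus terms of higher degree. If the forms $e^j\wedge\iota_{e_k}\bar\omega$ span $N$, we can therefore remove the part in $N$ one degree at a time. Spanning may be checked over $\bar\bF$.

In row 4, $N=A^3=A\wedge\gamma_b$ for any symplectic $\gamma_b$. In row 8, $N=A^2B$ is spanned because the pencil has no common kernel. In row 10, multiplying the contractions $a_j\wedge b_j$ by $A$ and by $B$ gives $A^2B$ and $AB^2$. The contractions with $B^*$, multiplied by $A$, then give $A^2C$.

For the forms of Table~\ref{tab:reps}, one finds generators that each introduce one new monomial, with coefficient $\pm1$. Row 9 is the longest case. There $k=8$ gives $123,\dots,127$. Then $k=5$ gives $134,234$; $k=6$ gives $137,147$; $k=7$ gives $136,146$; and $k=3,4$ give $145,135$. These are the thirteen monomials of $N$.
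\end{proof}

\begin{proposition}\label{prop:weights}
The rational forms in $\Sigma_1,\dots,\Sigma_{12}$ have the weights shown in Table~\ref{tab:spectrum}.
\end{proposition}

\begin{proof}
We apply Corollary~\ref{cor:formula}, using Lemma~\ref{lem:higher} in rows 1 to 10.

For the forms of Table~\ref{tab:reps}, take the indicated $U$ and let the remaining basis vectors span $W$. The listed values come from solving $\Pf(\beta_u)=0$ and $\sigma\wedge\beta_u=0$, where $\Pf$ denotes the divided square. For example, in row 9 the net is $\beta=x_1\,34+x_2(24-17)+x_3\,12$, and $\alpha=237$. The rank is $2$ only when $x_2=x_1x_3=0$, so $t=2$. A member of $I$ has the shape $(p_1e^1+p_2e^2)\wedge(p_3e^3+p_4e^4)$. Wedging with $24-17$ gives $p_1p_3=p_2p_3=p_2p_4=0$, so $\sigma=14$. Since $14\wedge237\ne0$, we get $y=1$ and $z=0$.

\emph{Row 4.} Take $U\subset B^*$ cutting the quadric in a smooth conic, so that $t=q+1$. The set $I$ is the conic cut on the Klein quadric by the polar plane of $\{\gamma_u\}$, so $y=q+1$. The form $\alpha$ vanishes at the points of $I$ that are orthogonal to all the $\gamma_b$. Hence $z=2$ for $4_+$ and $z=0$ for $4_-$.

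\emph{Rows 8 and 10.} Take $U$ to be the last summand $E$. Over $\bar\bF$ the net is spanned by the three forms $a_j\wedge b_j$, and these are its only members of rank $2$. So $t=s$. The only plane in $W^*$ meeting all three planes $\langle a_j,b_j\rangle$ is $A$, so $y=1$. We have $z=1$ in row 8 and $z=0$ in row 10.

\emph{Row 11.} Let $\omega\in S_{11}(\bF)$ be arbitrary. The kernels of the degenerate forms $\gamma_a$ make up a regulus in $\bP B^*$. Let $\bP R$ be a rational line of the opposite regulus. Then $R$ is isotropic for every $\gamma_a$, and $U=R\oplus C^*$ is singular.

For $0\neq p\in R$, the map $A^*\to(B^*/R)^*$ sending $a$ to $\gamma_a(p,\cdot)$ is surjective. Its kernel $a(p)$ runs through the conic as $p$ varies over $\bar\bF$. Hence $\beta_{p+c}$ has rank $4$ for every $c\in C^*$, and its kernel projects onto $a(p)$. This gives $t=1$. A member of $I$ contains all these kernels, so it projects isomorphically onto $A^*$. The $2$-form in $A^2C$ cannot vanish on such a subspace. Thus $y=z=0$.

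\emph{Row 12.} For any $\omega\in S_{12}(\bF)$ take $U=B^*$, so that $t=0$. Suppose $\Lambda\in I$. The maps $\Lambda\to(W/\Lambda)^*$ induced by the $\beta_u$ form a $2\times3$ matrix of linear forms on the plane $\bP U$. Such a matrix drops rank at some geometric point, and there $\beta_u$ has rank at most $2$. This is excluded, so $y=z=0$.
\end{proof}

The degenerate forms are covered by \cite{KP}, which rests on \cite{Nogin2,CH}. That paper lists eleven projective classes $\omega_1,\dots,\omega_{11}$ on $\bF^7$, with their weights and their cardinalities $N_j$. The class $\omega_j$ involves $r=3,5,6,6,6,7,\dots,7$ variables respectively. On $\bF^8$ its weight is multiplied by $q^3$, and it gives $(q-1)N_j(q^8-1)/(q^{8-r}-1)$ forms. These values are entered in Table~\ref{tab:spectrum}.

\begin{proposition}\label{prop:smooth}
Every nondegenerate form on $\bF^8$ outside $\Sigma_1\cup\dots\cup\Sigma_{12}$ has weight $w_0\pm q^7$.
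\end{proposition}

\begin{proof}
By Proposition~\ref{prop:complete}, $H_\omega$ is smooth of dimension $14$. Let $\mathcal V$ be the cokernel of $H^{14}(G(3,8))\to H^{14}(H_\omega)$ in $l$-adic cohomology. The even Betti numbers of $G(3,8)$ are $1,1,2,3,4,5,6,6,6,6,5,4,3,2,1,1$. The weak Lefschetz theorem, Poincar\'e duality and the trace formula give
\[
\wt(\omega)=w_0-\Tr(\mathrm{Frob}\mid\mathcal V).
\]
The smooth sections form a connected family, so $\dim\mathcal V$ does not depend on $\omega$. We compute it from one example.

Take $E=\bF^3$ and $\omega=\omega_E+b_1\wedge b_2\wedge b_3+c_1\wedge c_2\wedge c_3$. Apply Proposition~\ref{prop:formula} with $U=E_0$. A subspace in $I$ is stable under the operator relating two members of the pencil, so it is a sum of one line from each of its three eigenspaces. Thus $I=(\bP^1)^3$, and $\alpha$ vanishes at $q^2+4q+1$ of its points. Comparing with $\omega_E$, for which $\alpha=0$, we obtain
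\[
\wt(\omega)=(w_0-q^9-2q^8)+q^6\big((q+1)^3-q^2-4q-1\big)=w_0-q^7 .
\]
The weights of degenerate forms and of forms in the $\Sigma_i$ are all divisible by $q^8$, so this $H_\omega$ is smooth. The computation holds over every extension of $\bF$, hence $\dim\mathcal V=1$. For any smooth section the trace is therefore an integer, of absolute value $q^7$ by \cite{Deligne}.
\end{proof}

\begin{table}[!ht]
\caption{The spectrum of $C(3,8)$; here $g=g_2=q(q-1)(q^2-1)$}\label{tab:spectrum}
\centering\small
$\begin{array}{l|l|l}
\text{weight}&\text{classes}&\text{numbers }a\\\hline
q^{15}&\omega_1&q^{15}g_5|SL_3|\\
q^{15}+q^{13}&\omega_2&q^{19}(q-1)g_3|Sp_4|\\
q^{15}+q^{13}+q^{11}&\omega_7&q^{13}(q-1)^2|Sp_6|\\
q^{15}+q^{13}+q^{12}-q^{10}&\omega_3&2q^{12}g|SL_3|^2\\
q^{15}+q^{13}+q^{12}&\omega_4&q^{20}gg_3\\
q^{15}+q^{13}+q^{12}+q^{10}&\omega_5&2q^{12}g|SL_3(\bF_{q^2})|\\
w_0-2q^{10}-q^9&\omega_6&2q^{17}(q-1)g^2\\
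w_0-q^{10}-q^9-q^8&2&q^4g_3|Sp_4|\\
w_0-q^{10}-q^9&\omega_8,\ \omega_9,\ 1&q^{15}g^2,\quad q^{19}(q-1)g_3,\quad q^{16}g^2\\
w_0-q^{10}&\omega_{10}&q^{13}(q-1)(q^2-1)(q^6-1)\\
w_0-2q^9&4_+&2q^{12}g^2\\
w_0-q^9-2q^8&8_3&6q^6(q-1)|SL_2|^3\\
w_0-q^9-q^8&6&q^9g^2\\
w_0-q^9&\omega_{11},\ 3,&2q^{17}(q-1)|GL_2(\bF_{q^2})|,\quad q^{16}(q-1)g,\\
&\quad5,\ 8_1&\quad q^{13}(q-1)g,\quad 2q^6g|SL_2(\bF_{q^2})|\\
w_0-q^9+q^8&8_0&3q^6(q-1)|SL_2(\bF_{q^3})|\\
w_0-2q^8&10_3&6q^9(q-1)^3\\
w_0-q^8&9,\ 11&q^9(q-1)g,\quad q^5(q^2-1)g\\
w_0-q^7&\text{smooth}&2q^3(q^2-1)(q^3-1)\\
w_0&4_-,\ 7,\ 10_1,\ 12&2q^{12}|GL_2(\bF_{q^2})|,\quad q^{12}g,\quad2q^8g,\quad q^5g\\
w_0+q^7&\text{smooth}&2q^3(q^2-1)(q^3+1)\\
w_0+q^8&10_0&3q^9(q^3-1)
\end{array}$
\end{table}

\begin{theorem}\label{thm:main}
For every prime power $q$, the nonzero weights of $C(3,8)$ are those of Table~\ref{tab:spectrum}. Each line of the table accounts for $g_8\sum1/a$ codewords, the sum running over the numbers $a$ on that line. The $21$ weights are distinct for $q\ge4$. For $q=3$ and $q=2$ they take $20$ and $16$ distinct values, and the counts of coinciding weights are to be added.
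\end{theorem}

\begin{proof}
The weights have been found above. The counts for the degenerate classes come from \cite{KP}, and those for $\Sigma_1,\dots,\Sigma_{11}$ from Proposition~\ref{prop:count}. Three counts remain: $n_0=|\Sigma_{12}(\bF)|$, and the numbers $n_\pm$ of smooth sections of weight $w_0\pm q^7$.

Let $n=|G(3,8)|$. Distinct points of the Grassmannian have independent Pl\"ucker vectors. Summing over all $q^{56}$ forms therefore gives
\[
\sum\wt(\omega)=q^{55}(q-1)n,\qquad \sum\wt(\omega)^2=q^{54}(q-1)n\big((q-1)n+1\big).
\]
Now $\sum(\wt(\omega)-w_0)^2$ determines $n_++n_-$, and $\sum(\wt(\omega)-w_0)$ determines $n_+-n_-$. The total number of forms then determines $n_0$. Substituting the known entries of the table yields
\[
n_\pm=\frac{g_8}{2q^3(q^2-1)(q^3\pm1)},\qquad n_0=\frac{g_8}{q^5g_2}.
\]
For $q\ge4$ the weights are listed in strictly increasing order. The cases $q=2,3$ follow by substitution.
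\end{proof}

As a check on the last step, the denominators of $n_-$ and $n_+$ are $2|SL_3|$ and $2|SU_3|$. These are the values predicted by the stabilizer of the generic form in characteristic $0$, which is the structure form of $\mathfrak{sl}_3$.

\section{The number of weights of larger Grassmann codes}\label{sec:growth}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
For $q\ge19$ and $m\ge9$,
\[
\nu_q(4,8)\ge\lfloor2\sqrt q\rfloor,\qquad \nu_q(3,m)\ge\big\lfloor2q^{\lfloor m/9\rfloor/2}\big\rfloor .
\]
\end{theorem}

\begin{proof}
A multilinear form $T$ on $V_1\times\dots\times V_\ell$ defines an alternating $\ell$-form $\omega$ on $\bigoplus V_i$. Let $\bF^*$ act by scaling one $V_i$. This permutes the subspaces on which $\omega$ is nonzero, in orbits of size $1$ or $q-1$. Doing this for each $i$ in turn shows that $\wt(\omega)$ is congruent modulo $q-1$ to the number of points of $\prod\bP V_i$ where $T\ne0$. For a bilinear form that number is congruent to the rank. Hence
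\begin{equation}\label{eq:cong}
\wt(\omega)\equiv\sum_{v\in\bP V_1\times\dots\times\bP V_{\ell-2}}\operatorname{rank}T(v,\cdot,\cdot)\pmod{q-1}.
\end{equation}

Every integer $\tau$ prime to $q$ with $\tau^2\le4q$ occurs as $q+1-|\mathcal E(\bF)|$ for an elliptic curve $\mathcal E$ \cite{Wat}. There are at least $\lfloor2\sqrt q\rfloor$ such integers, and they are distinct modulo $q-1$ because $q\ge19$. Since $|\mathcal E(\bF)|>4$, the curve has a rational point not killed by $2$. So it has an equation $y^2+a_1xy+a_3y=x^3+a_2x^2$ with $a_3\ne0$. Consider the matrices
\[
\begin{pmatrix}Y&X&0\\a_2X&Y+a_1X+a_3Z&X\\-X&0&Z\end{pmatrix},\qquad
\begin{pmatrix}v&x\\x+a_2&xv+a_1x+a_3\end{pmatrix}.
\]
The determinant of the first defines $\mathcal E$ in $\bP^2$. Read the entries of the second as forms of bidegree $(1,1)$. Its determinant defines the image of $\mathcal E$ in $\bP^1\times\bP^1$ under the embedding $(x,v)=(x,y/x)$. Both curves are smooth, so the rank drops by exactly one along them.

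The matrices are tensors of formats $3\times3\times3$ and $2\times2\times2\times2$. By \eqref{eq:cong}, the resulting words of $C(3,9)$ and $C(4,8)$ have weights congruent to $9-|\mathcal E(\bF)|$ and $8-|\mathcal E(\bF)|$. This proves the bounds for these two codes.

For a $3$-form on $\bF^m$, counting ordered bases gives
\[
g_3\wt(\omega)=q^{m-1}(q-1)\,\big|\{(v,v'):\omega(v,v',\cdot)\ne0\}\big| .
\]
If $\omega$ is a form on $\bF_{q^r}^9$, then $\Tr\circ\,\omega$ is a form on $\bF^{9r}$ with the same set of such pairs. Hence $\nu_q(3,9r)\ge\nu_{q^r}(3,9)$. Pulling back forms shows that $\nu_q(\ell,m+1)\ge\nu_q(\ell,m)$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $1\le\ell\le m/2$. Then $\nu_q(\ell,m)$ is bounded independently of $q$ if and only if $\ell\le2$, or $\ell=3$ and $m\le8$.
\end{corollary}

\begin{proof}
Boundedness in these cases follows from \eqref{eq:nogin} and Theorem~\ref{thm:main}. By pullback and duality, $\nu_q(\ell,m)$ does not decrease when $\ell$ or $m-\ell$ is increased with the other fixed. Every other case is reached in this way from $(3,9)$ or $(4,8)$.
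\end{proof}

\subsection{The upper bound for $C(3,9)$}

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that $\nu_q(3,9)\le c\sqrt q$ for all $q$.
\end{theorem}

Consider the Frobenius eigenvalues on the compactly supported $l$-adic cohomology of a variety over $\bF$. Call the variety \emph{Tate} if each eigenvalue is a root of unity times a power of $q$. Call it \emph{simple} if, for a single $j\ge0$, each eigenvalue not of this kind is $q^j$ times an algebraic integer whose conjugates all have absolute value $\sqrt q$. Neither property is affected by a finite extension of $\bF$, so we may make choices over $\bar\bF$.

We use four consequences of excision and the Leray spectral sequence.
\begin{itemize}
\item[(F1)] Flag varieties, quadrics and hyperplane sections of $G(2,n)$ are Tate. So are products of Tate varieties and projective bundles over them. Both properties pass to affine bundles and to complements in Tate varieties, and survive adding or removing Tate pieces.

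\item[(F2)] Let $h$ have degree $\le1$ on the fibres of an affine bundle over a Tate base $\mathcal B$. Let $\mathcal B_0$ be the locus where its linear part vanishes, and $\mathcal B_1\subset\mathcal B_0$ the locus where it vanishes identically. If $\mathcal B_0$ is Tate, then $\{h=0\}$ is Tate or simple whenever $\mathcal B_1$ is. Indeed, it consists of affine bundles over $\mathcal B\setminus\mathcal B_0$ and $\mathcal B_1$. The same conclusion holds for a linear form on a projective bundle, since $\{h\ne0\}$ is an affine bundle over $\mathcal B\setminus\mathcal B_1$. In particular, a bilinear equation on the product of a projective space with a quadric or a projective space defines a Tate variety.

\item[(F3)] Consider an equation $\det X+\delta=0$, where $X$ runs over the homomorphisms between two rank $2$ bundles on a Tate base and $\delta$ comes from the base. Its solution set is simple if $\{\delta=0\}$ is. Locally the equation is $x_1y_1+x_2y_2+\delta=0$. Separating $x\ne0$ from $x=0$ shows that the direct images with compact support are constant in degrees $3$ and $6$, constant on $\{\delta=0\}$ in degree $4$, and otherwise zero. The connected structure group acts trivially on them.

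\item[(F4)] Over an open subset of $\bP^1$, a family of linear spaces is Tate, and a family of quadrics in linear spaces is simple. After finitely many fibres are removed, the only nonconstant cohomology is one rank $1$ local system coming from the two rulings, and a double cover of the base trivializes it.
\end{itemize}

\begin{proposition}\label{prop:simple}
For every nondegenerate $3$-form $\omega$ in nine variables, $H_\omega$ is simple.
\end{proposition}

\begin{proof}
For a generic form, the vectors of rank $4$ form a surface in $\bP^8$, in any characteristic \cite[\S3]{RS}. By properness every form has a nonzero vector $x$ of rank at most $4$ over $\bar\bF$. We take $x$ of rank $2$ if possible.

Put $\beta=\iota_x\omega$ and write $V=\langle x\rangle\oplus K\oplus W$, where $\langle x\rangle\oplus K=\ker\beta$. Put $\alpha=\omega|_K$, and let $S\subset G(2,K)$ be the variety of singular $2$-dimensional subspaces for $\alpha$.

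The points of $H_\omega$ containing $x$ form a hyperplane section of $G(2,8)$. The subspaces not containing $x$ form an affine bundle over $G(3,K\oplus W)$. For this bundle, the locus $\mathcal B_0$ of (F2) is the variety $I$ of $\beta$-isotropic subspaces. Let $I_r\subset I$ be the part where the projection to $W$ has dimension $r$. It is an affine bundle over the product of $G(3-r,K)$ and the variety of isotropic $r$-dimensional subspaces of $W$. So $I$ is Tate. It suffices to show that the pieces $I_r\cap H_\omega$ are Tate, apart from at most one simple piece.

The piece $I_1$ is fibred over the pairs $([w],\Pi)\in\bP W\times G(2,K)$, with fibre $K/\Pi$. For this bundle $\mathcal B_0=\bP W\times S$, and $\mathcal B_1$ is
\[
Y=\{([w],\Pi)\in\bP W\times S:\ \omega(w,\Pi)=0\}.
\]

\emph{Case 1: $x$ has rank $2$.} Here $\dim K=6$, $\dim W=2$ and $I=I_0\cup I_1$. Over $\bar\bF$ the form $\alpha$ is $0$ or one of
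\[
123,\qquad 123+145,\qquad 123+345+561,\qquad 123+456
\]
by \cite{CH}. Each nonzero one has a vector of rank $2$. Run the reduction above for $\alpha$, in six variables. The new $K$ has dimension $3$, the new $S$ is empty or a plane, and the new $Y$ is given by a bilinear equation. So $I_0\cap H_\omega$ is Tate.

The descriptions below show that $S$ is Tate, and it remains to see that $Y$ is simple. Its fibres over the line $\bP W$ are the sections of $S$ by the $2$-forms $\gamma=\iota_w\omega|_K$. The arguments below show that each single fibre is Tate. So we may discard finitely many fibres and assume that all ranks involved are constant.
\begin{itemize}
\item If $\alpha=0$ or $123+456$, then $S=G(2,6)$ or $\bP^2\times\bP^2$. The fibre depends only on the rank of an alternating or bilinear form. After shrinking the base, the family is a product.

\item If $\alpha=123$ or $123+345+561$, let $R=\langle e_4,e_5,e_6\rangle$ or $\langle e_2,e_4,e_6\rangle$. Then $S$ consists of the plane $G(2,R)$ and an $\bA^2$-bundle of subspaces $\langle e,v\rangle$. The base of this bundle is $\bP R\times\bP(K/R)$ in the first case, and the graph of an isomorphism $\bP R\to\bP(K/R)$ in the second. The linear part of $\gamma$ vanishes when $e$ lies in the radical $R_0$ of $\gamma|_R$. What remains is a bilinear equation on $\bP R_0\times\bP(K/R)$, or a quadric in $\bP R_0$.

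\item If $\alpha=123+145$, then $S$ consists of the $\bP^4$ of subspaces containing $e_6$, and an $\bA^2$-bundle over the quadric threefold of Lagrangian planes in $\langle e_2,\dots,e_5\rangle$. The linear part of $\gamma$ vanishes on the whole quadric or on a line in it. What remains is a hyperplane section of this locus.
\end{itemize}
In each case $Y$ is simple by (F2) and (F4).

\emph{Case 2: no vector has rank $2$.} Now $\dim K=\dim W=4$. The piece $I_0\cap H_\omega$ is linear. The variety $S$ is the Klein quadric or a plane, so $Y$ is Tate by (F2), and so is $I_1\cap H_\omega$. Let $Q$ be the quadric threefold of Lagrangian planes $\Lambda\subset W$. The piece $I_2$ is fibred over the pairs $([k],\Lambda)\in\bP K\times Q$, with fibre $\Hom(\Lambda,K/k)$.

\emph{Case 2a: $\alpha=0$.} Then $\omega$ has degree $\le1$ on the fibres of $I_2$. Put $\psi_w=\iota_w\omega|_K$. The locus $\mathcal B_0$ is defined by $k\in\ker\psi_w$ for all $w\in\Lambda$.

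The quadratic form $\Pf(\psi_w)$ on $W$ is not zero. Otherwise the $\psi_w$ span a linear space on the Klein quadric, and there are two possibilities. If they have a common kernel vector $k_0$, then $\langle x,k_0\rangle$ maps to a pencil in $\wedge^2W^*$, which has a member of rank at most $2$. If they all vanish on a hyperplane $K_0\subset K$, then $\langle x\rangle\oplus K_0$ is singular. It maps to a $\bP^3$ of $2$-forms in five variables, which meets $G(2,5)$ because the latter has codimension $3$. Both possibilities are excluded.

So on $\mathcal B_0$ the line $\bP\Lambda$ lies on a fixed quadric surface. The Lagrangian lines on a quadric surface form finitely many points and rational curves. For each of them the conditions on $k$ are linear. Hence $\mathcal B_0$ and $\mathcal B_1$ are Tate by (F4), and $I_2\cap H_\omega$ is Tate.

\emph{Case 2b: $\alpha\ne0$.} Write $K=\langle k_0\rangle\oplus K'$, where $k_0$ spans the radical of $\alpha$. After adding a suitable linear map $W\to K'$ to $W$, we may assume $\omega(K',K',W)=0$. Define $\varphi:K'\to W^*$ by $\varphi(k')=\omega(k_0,k',\cdot)$. Write $k=k'+sk_0$ and $\gamma_k=\iota_k\omega|_W$.

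Over $k=k_0$ the equation has degree $\le1$, and $\mathcal B_0$ and $\mathcal B_1$ are linear sections of $Q$. This part is Tate.

Now let $k'\neq0$. The equation has degree $\le1$ in the $k_0$-component of $\Hom(\Lambda,K/k)$, and its linear part vanishes over
\[
Z=\{([k],\Lambda):\ k'\ne0,\ \varphi(k')|_\Lambda=0\}.
\]
The fibre of $Z$ over $[k]$ is a line in $Q$ if $\varphi(k')\ne0$, and all of $Q$ otherwise. So $Z$ is Tate. Over $Z$, the quadratic part of the equation is the determinant on $\Hom(\Lambda,K'/k')$. Completing the square puts it in the form (F3), with
\[
\delta=\Big(\gamma_k-s^2\,\frac{\varphi(k_1)\wedge\varphi(k_2)}{\alpha(k',k_1,k_2)}\Big)\Big|_\Lambda ,
\]
where $k',k_1,k_2$ is any basis of $K'$. It remains to show that $\{\delta=0\}\subset Z$ is simple.

Suppose first that $\varphi$ has rank at most $2$. Where $\varphi(k')\ne0$, the term in $s^2$ vanishes on $\Lambda$. The point $[\varphi(k')]$ ranges over at most a line, and when it is fixed the equation is bilinear in $k$ and $\Lambda$. This part is Tate by (F2) and (F4). Where $\varphi(k')=0$ there are two subcases. If $\varphi$ has rank at most $1$, the equation is again bilinear. If $\varphi$ has rank $2$, then $[k]$ ranges over an affine line, and we have a family of hyperplane sections of $Q$. This is simple by (F4).

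Suppose finally that $\varphi$ is injective. Then $Z$ is a $\bP^1$-bundle on whose fibres $\delta$ is linear. It vanishes on the whole fibre over $[k]$ exactly when
\begin{equation}\label{eq:curve}
\varphi(k')\wedge(t\beta+\gamma_k)=s^2\Phi
\end{equation}
for some scalar $t$, which is then unique. Here $\Phi=\varphi(k')\wedge\varphi(k_1)\wedge\varphi(k_2)/\alpha(k',k_1,k_2)$ is a constant generator of $\wedge^3\im\varphi$.

Choose $\xi\in W^*\setminus\im\varphi$. Write $t\beta+\gamma_k\equiv\xi\wedge\varphi(\rho(t,k))$ modulo $\wedge^2\im\varphi$, with $\rho$ linear. Then \eqref{eq:curve} says that $\rho(t,k)=\mu k'$ for a unique scalar $\mu$, and that one quadratic equation holds. These equations have no nonzero solution with $k'=0$: the quadratic equation gives $s=0$, and then $t=0$ because $\beta$ is symplectic on $W$. So the locus \eqref{eq:curve} is a family of quadrics in linear subspaces of $\bP^4$, parametrized by $\mu\in\bA^1$. It is simple by (F4), and (F2) finishes the proof.
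\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Degenerate forms have at most $21$ weights, by Theorem~\ref{thm:main}. Let $\omega$ be nondegenerate. The sum of the Betti numbers of $H_\omega$ is at most an absolute constant $b$, since the number and degrees of its equations are bounded \cite{Katz}. Group the Frobenius eigenvalues by absolute value. The zeta function has rational coefficients, so by Proposition~\ref{prop:simple} each group contributes a rational integer to the trace formula, divisible by the corresponding power of $q$. Thus
\[
|H_\omega(\bF)|=\sum_{i=0}^{17}c_iq^i+\tau q^j,
\]
with integers $|c_i|\le b$, $|\tau|\le b\sqrt q$ and $0\le j\le17$. There are $O(\sqrt q)$ such expressions.
\end{proof}

\section{Concluding remarks}

With Theorem~\ref{thm:main}, the spectrum is now known for every Grassmann code whose number of weights is bounded in $q$. For the others, no fixed finite list of polynomials in $q$ can give the weights.

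We have not determined the full spectrum of $C(3,9)$. For a generic form, the locus \eqref{eq:curve} is the genus $2$ curve studied by Rains and Sam \cite{RS}. Any description of that spectrum should therefore involve the distribution of point counts of such curves.

Theorem~\ref{thm:lower} and the trivial bound $\nu_q(3,m)\le|G(3,m)|$ show that $\log_q\nu_q(3,m)$ is of order $m$. We know the exact exponent only for $m\le9$. In particular, we have not decided whether $\nu_q(3,m)$ grows at least linearly in $q$ for $10\le m\le17$. This seems likely, since smooth hyperplane sections of $G(3,10)$ already have cohomology of K3 type \cite{BFM}.

\end{document}
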